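\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\prob}{\operatorname{P}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Fast Queries in Replacement Path Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(L,f)$-replacement path covering (RPC) of an $n$-node network is a family of subnetworks. Given a set $F$ of at most $f$ failures, one must list members that avoid $F$ and together retain the shortest paths with at most $L$ links. We determine how the size of the family trades against the query time.
\begin{itemize}
\item For all $L,f$ and $1\le\lambda\le f$, we construct, also deterministically, an RPC with $\Otilde(fe^{\lambda}(1+L/\lambda)^f)$ subnetworks and query time $\Otilde(f^4e^{\lambda})$. In particular, $\Otilde(fL^f)$ subnetworks admit query time $\Otilde(f^4)$. Earlier coverings with fast queries lose a factor $L^{o(1)}$ in both quantities and need a small sensitivity $f$.
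\item This trade-off is optimal up to factors polynomial in $f$ and $\log n$, for link failures if $L\ge 32f^3$ and for node failures in general. Hence near-minimum size and query time $\operatorname{poly}(f,\log n)$ are incompatible.
\item If each query may fail with probability $1/n$, the minimum size is $\Theta\big(\frac{(L+f)^{L+f}}{L^Lf^f}\log n\big)$ for all $L,f$ and large enough $n$. For constant $f$, the minimum is $\Theta(L^f\log n)$ even without error.
\end{itemize}
\end{abstract}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\textbf{Covering Value} & \textbf{Query Time} & \textbf{Range} & \textbf{Randomization} & \textbf{Reference}\\
\hline
$\Otilde(fL^f)$ & $\Otilde(f^2L^f)$ & all & randomized & \cite{WY}\\
$\Otilde(fL)^{f+1}$ & $\Otilde(f^2L)$ & $f\le L$ & deterministic & \cite{KP}\\
$\Otilde(fL^{f+o(1)})$ & $\Otilde(f^{5/2}L^{o(1)})$ & $f=o(\log L)$ & rand./determ. & \cite{Index}/\cite{Simpler}\\
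$\Otilde(fe^f(L/f)^{f+o(1)})$ & $\Otilde(f^{5/2}e^f(L/f)^{o(1)})$ & $f=o(\log L)$ & randomized & \cite{Simpler}\\
$\Otilde(fB)$ & $\Otilde(f^2B)$ & all & randomized & \cite{Near}\\
\hline
$\Otilde(fL^f)$ & $\Otilde(f^4)$ & $L\ge2$ & deterministic & Theorem~\ref{thm:upper}\\
$\Otilde(fB)$ & $\Otilde(f^4e^f)$ & all & deterministic & Theorem~\ref{thm:upper}\\
$\Otilde(fL^f)$ & $\Otilde(f^2)$ & $2f^2\le L$ & randomized & Lemma~\ref{lem:interpolation}
\end{tabular}
\caption{Coverings that are correct for all queries. Here $B=(L+f)^{L+f}/(L^Lf^f)$, and $\Otilde$ suppresses factors polylogarithmic in $n$.}
\label{tab}
\end{table}

\section{Introduction}

Links and nodes of a network fail, usually only a few at a time. A \emph{sensitivity oracle} preprocesses a network $G=(V,E)$ with $n$ nodes and $m$ links so that questions about $G-F$ can be answered quickly for any set $F$ of at most $f$ failures. A common design solves the question in advance on a family of subnetworks and consults a few of them when $F$ arrives. The size of the family governs the space of the oracle, and the search for the right members governs its query time. This paper is about the relation between the two.

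\paragraph{$(L,f)$-Replacement Path Coverings.}
The network may be directed and weighted, without negative cycles. We assume $L\le n$ and $f\le m$, and that only links fail unless we say otherwise. An \emph{$(L,f)$-RPC} is a family $\G$ of subnetworks with a query algorithm that maps each $F$ with $|F|\le f$ to a list $\G_F\subseteq\G$ such that
\begin{enumerate}[(a)]
\item no member of $\G_F$ contains an element of $F$, and
\item whenever $G-F$ has a shortest $s$-$t$ path with at most $L$ links, some member of $\G_F$ contains such a path.
\end{enumerate}
The \emph{covering value} is $|\G|$. We call $\max_F|\G_F|$ the \emph{width}. It is a lower bound on the query time. A randomized RPC has the \emph{per-query guarantee} if for each fixed $F$ it is correct with probability at least $1-1/n$. It has the \emph{all-query guarantee} if with this probability it is correct for all $F$ at once. Bounds on covering value and width refer to every outcome of the random choices. We write
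\[
B=B(L,f)=\frac{(L+f)^{L+f}}{L^Lf^f}=\Big(\max_{0\le x\le 1}x^f(1-x)^L\Big)^{-1},
\]
with $B(L,0)=1$. If $f^2\le L$, then $B=\Theta((eL/f)^f)$.

Weimann and Yuster~\cite{WY} obtained an RPC by deleting links at random. Their query scans the whole family. Karthik and Parter~\cite{KP} gave a larger, deterministic RPC with a faster query. Bil\`o, Choudhary, Cohen, Friedrich, and Schirneck~\cite{Index} arranged the random subnetworks in \emph{sampling trees}. For $f=o(\log L)$, this gives query time $\Otilde(f^{5/2}L^{o(1)})$ at an $L^{o(1)}$ overhead in size. Bil\`o, Chechik, Choudhary, Cohen, and Schirneck~\cite{Simpler} derandomized the trees, given the answers to all $O(n^2m^f)$ queries. They also found a smaller randomized variant and asked for its derandomization.

Most recently, Bil\`o, Choudhary, Cohen, and Schirneck~\cite{Near} proved that covering value $O(fB\log n)$ is sufficient and that $\Omega(B/\sqrt f)$ is necessary for $f=O(L)$. Their query is again a scan, and they asked whether it can be made faster at near-optimal size. Table~\ref{tab} lists these results.

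Our first theorem removes both the $L^{o(1)}$ overheads and the restriction on $f$. The trees of~\cite{Index} are shallow and are searched greedily, which loses a constant factor on every level. Ours are deep and binary, and we follow all viable branches. This loses a constant factor only once.

\begin{theorem}\label{thm:upper}
Let $L,f\ge1$ and $0<p<1$. Every network has an $(L,f)$-RPC with width $K=O((1-p)^{-L}\kappa)$, covering value $O(p^{-f}K)$, and query time $O\big(Kf(1+f\log\frac1p)^2\big)$, in each of the following versions.
\begin{enumerate}[(i)]
\item $\kappa=\log n$, with the per-query guarantee.
\item $\kappa=f\log n$, with the all-query guarantee, or deterministically in time polynomial in $n^f$ and the covering value.
\item $\kappa=f(f\log(2fL)+\log n)^2$, deterministically in time polynomial in $n$, $(2fL)^f$, and the covering value.
\end{enumerate}
For node failures, replace $L$ by $L+1$. If nodes and links can both fail, replace it by $2L+1$.
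\end{theorem}

The choice $p=\lambda/(L+\lambda)$ gives width $O(e^\lambda\kappa)$ and covering value $O(e^\lambda(1+L/\lambda)^f\kappa)$. The choices $p=1/L$ and $p=f/(L+f)$ give the two deterministic rows at the bottom of Table~\ref{tab}. The latter answers the derandomization question of~\cite{Simpler}. Version~(iii) does not enumerate the failure sets.

For abstract set systems, a similar dependence of size and width on a sampling probability appears in the separating collections of Fomin, Lokshtanov, Panolan, and Saurabh~\cite{FLPS}. Backtracking through a barely surviving tree of random seeds is used by Lehmann, Sanders, Walzer, and Ziegler~\cite{LSWZ} to save space in perfect hashing.

\paragraph{Lower Bounds.}
One would like to have covering value $B$ and query time $\operatorname{poly}(f)$ together, up to logarithmic factors. We show that this is impossible. In the next two theorems, $c$ is a sufficiently large absolute constant.

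\begin{theorem}\label{thm:tradeoff}
In each case below there is an unweighted $n$-node network on which the statement holds for every $(L,f)$-RPC, even one that errs on each query with probability $1/4$.
\begin{enumerate}[(i)]
\item \emph{Link failures, directed.} Let $f\ge2$, $L\ge32f^3$, and $n\ge Lf^{cf^2}$. For every $1\le\lambda\le f$, width at most $e^\lambda/2$ implies covering value $\Omega(e^\lambda(L/\lambda)^f)$.
\item \emph{Link failures, directed.} Let $f\ge2$, $L\ge6f$, and $n\ge Lf^{cf}$. For every $1\le\lambda\le f$, width at most $e^\lambda/2$ implies covering value $\Omega(e^\lambda(L/(9\lambda))^f)$.
\item \emph{Node failures, undirected.} Let $L,f\ge1$ and $n\ge(2fL)^{cL}$. For every $0<p\le f/(f+L+1)$, width at most $(1-p)^{-(L+1)}/2$ implies covering value $\Omega(p^{-f}(1-p)^{-(L+1)})$.
\end{enumerate}
\end{theorem}

In cases (i) and (iii), Theorem~\ref{thm:upper}\,(i) comes within a factor $O(\log n)$ of both the width and the covering value, along the entire curve. By (i), covering value $2^{o(f)}B$ forces query time $e^{f-o(f)}$. Case (ii) reaches the customary range $f=o(\log n/\log\log n)$. Once $f/\log\log n\to\infty$, it shows that polylogarithmic query time forces a covering value of $B\cdot\Omega(f/\log\log n)^f$.

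Our last theorem concerns the size alone. The authors of~\cite{Near} expected that the factor $f\log n$ in their upper bound could be removed. We show that the logarithm is necessary, and we also recover the factor $\sqrt f$ missing from their lower bound.

\begin{theorem}\label{thm:size}
Let $L,f\ge1$. Suppose that $n\ge(2f)^{cL}$, or that $L\ge32f^3$ and $n\ge L^{cf}$. There is a directed, weighted $n$-node network on which every $(L,f)$-RPC, even one with only the per-query guarantee, has covering value $\Omega(B\log n)$.
\end{theorem}

For such $n$, the optimal covering value under the per-query guarantee is therefore $\Theta(B\log n)$. For coverings without error, the gap shrinks from $O(f^{3/2}\log n)$ to $O(f)$, and we do not close it further. For constant $f$ and $n\ge L^{cf}$ with $L\ge32f^3$, the optimum is $\Theta(L^f\log n)$.

\paragraph{Outline.}
Section~\ref{sec:forests} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:dso} applies it to distance oracles. Sections~\ref{sec:tradeoff} and~\ref{sec:size} prove Theorems~\ref{thm:tradeoff} and~\ref{thm:size}. The last section lists what remains open.

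\section{The Main Tool: Critical Sampling Forests}\label{sec:forests}

As in~\cite{Index}, each tree node $y$ carries a set $A_y$ of deleted links, and the sets shrink from the root to the leaves. We tune the sampling so that a node whose set contains $F$ has, on average, exactly one child whose set contains $F$. The number of nodes worth visiting then stays the same from level to level in expectation. It suffices to start with about as many roots as there are levels.

\paragraph{Detailed Construction.}
Let $U$ be the set of elements that can fail. We add $f$ dummy elements to $U$ and use them, in a fixed way, to pad each query to size exactly $f$. Put $Q=p^{-f}$. Let $h\ge0$ be the largest integer with $h2^h\le Q$, and let $W=\lceil Q/2^h\rceil$. Then $2^h\le Q$ and $W\le2(h+1)$.

A \emph{forest} consists of $W$ complete binary trees of height $h$, with one extra leaf attached below each node of depth $h$. It has $W2^h\le2Q$ leaves. A root $y$ has $A_y=U$. Every other node $y$ flips an independent coin for each element of $U$, and $A_y$ consists of the elements of the parent's set whose coin shows heads. The probability of heads is $2^{-1/f}$ at depths $1,\dots,h$ and $\tau=p2^{h/f}\le1$ at the leaves.

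The set of a leaf thus contains each element with probability $p$. The leaf $y$ represents the subnetwork $G-A_y$. The covering consists of the leaves of $K$ forests.

\paragraph{Query Algorithm.}
Call a node $y$ \emph{alive} if $F\subseteq A_y$. In each forest, start from the roots and test the children of all alive nodes, level by level. Abandon the forest as soon as more than $T=5W(h+1)$ alive inner nodes have been found. Otherwise, add the leftmost alive leaf, if there is one, to $\G_F$.

The sets are stored as bit vectors, so a test takes time $O(f)$. One forest takes time $O(f(h+1)^2)$, and $h\le f\log_2(1/p)$. Property~(a) holds by construction.

\paragraph{Analysis.}
A forest \emph{serves} a pair $(F,P)$ if the search for $F$ returns a leaf $y$ with $A_y\cap P=\emptyset$. We only consider disjoint sets with $|F|\le f$ and $|P|\le L$.

\begin{lemma}\label{lem:forest}
A random forest serves $(F,P)$ with probability at least $\rho=(1-p)^L/5$.
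\end{lemma}

\begin{proof}
An inner child of an alive node is alive with probability $1/2$. A leaf below an alive node is alive with probability $\tau^f=2^h/Q$. The number $Z$ of alive leaves therefore has mean $\mu=W\tau^f\ge1$.

Condition on a particular leaf $y$ being alive. The other trees contain at most $\mu$ alive leaves in expectation. For $0\le j<h$, there are $2^{h-j-1}$ leaves whose lowest common ancestor with $y$ has depth $j$. Each is alive with conditional probability $2^{-(h-j)}\tau^f$. Together they contribute $h\tau^f/2\le1/2$. Hence $\Ex[Z^2]\le\mu(\mu+3/2)$ and
\[
\prob[Z>0]\ge\mu^2/\Ex[Z^2]\ge2/5.
\]
The expected number of alive inner nodes is $W(h+1)$, so the forest is abandoned with probability at most $1/5$. The search thus returns a leaf with probability at least $1/5$.

Which leaf is returned depends only on the coins of the elements of $F$. Given these coins, each element of $P$ lies in the set of that leaf independently with probability $p$.
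\end{proof}

For each triple $(s,t,F)$ to which property~(b) applies, fix one shortest path $P$ with at most $L$ links. With $K$ independent forests, $(F,P)$ remains unserved with probability at most $e^{-\rho K}$. There are at most $n^2$ triples for one $F$ and $n^{O(f)}$ triples in total. Union bounds give the randomized parts of Theorem~\ref{thm:upper}.

\paragraph{Derandomization.}
Like~\cite{Simpler}, we use conditional expectations. Here we can work with the exact probability that a pair is served.

\begin{lemma}\label{lem:derand}
Given a list $\mathcal C$ of pairs, one can deterministically compute $O(\rho^{-1}\log(2|\mathcal C|))$ forests such that each pair is served by one of them. The time is polynomial in $|\mathcal C|$, $|U|$, $Q$, and $1/\rho$.
\end{lemma}

\begin{proof}
Suppose some coins of a forest have been fixed, and consider a pair $(F,P)$ and a leaf $y$. The events ``the search returns $y$'' and ``$A_y\cap P=\emptyset$'' depend on disjoint sets of coins. The probability of the second is a product over $P$.

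The first event says that $y$ is alive, that no leaf to its left is alive, and that at most $T$ inner nodes are alive. For each node $x$ and each $j\le T$, compute the probability, given that $x$ is alive, that its subtree has exactly $j$ alive inner nodes and satisfies the conditions on the leaves. Different children use independent coins, so these tables are computed bottom-up by convolution. A last convolution combines the roots. Summing over $y$ gives the probability that $(F,P)$ is served.

Fix the coins one by one, each time maximizing the expected fraction of pairs served. If there are $C$ coins, it suffices to evaluate this fraction up to an additive error $\rho/(4C)$. By Lemma~\ref{lem:forest}, the resulting forest serves at least a $\rho/2$ fraction. Remove the served pairs and repeat.
\end{proof}

Applying the lemma to the pairs of all triples $(s,t,F)$ completes version~(ii).

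For version~(iii), we first list candidate paths by the usual branching, as in~\cite{CCFK}. For each $s,t$, start with $F'=\emptyset$. Use the Bellman--Ford algorithm to find a lightest $s$-$t$ path with at most $L$ links in $G-F'$. If there is one, record it, and if also $|F'|<f$, recurse on $F'\cup\{a\}$ for each of its links $a$. This yields a list $\mathcal P$ of at most $n^2(L+1)^f$ paths. If property~(b) applies to $(s,t,F)$, follow branches with $a\in F$ until the recorded path avoids $F$. That path is a shortest one in $G-F$.

Next we shrink the universe, in the spirit of splitters~\cite{NSS} and of the hashing in~\cite{KP}. Let $u=8fL$ and $R=\lceil f\log_2(2m|\mathcal P|)\rceil$. Take random maps $g_1,\dots,g_R\colon E\to\{1,\dots,u\}$. For $P\in\mathcal P$ and $a\notin P$, let $Y_{P,a}$ count the indices $i$ with $g_i(a)\in g_i(P)$. Then
\[
\Ex\Big[\sum_{P,a}4^{Y_{P,a}}\Big]\le m|\mathcal P|\Big(1+\frac3{8f}\Big)^R\le m|\mathcal P|\,2^{R/f}<4^{R/f}.
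\]
Fixing the values $g_i(a)$ one at a time by conditional expectations gives maps with all $Y_{P,a}<R/f$. So for each $P\in\mathcal P$ and each $F$ disjoint from it, some $i$ has $g_i(F)\cap g_i(P)=\emptyset$.

For each $i$, apply Lemma~\ref{lem:derand} on the universe $\{1,\dots,u\}$ to all disjoint pairs $(F',g_i(P))$ with $|F'|\le f$ and $P\in\mathcal P$. There are at most $(u+1)^f|\mathcal P|$ of them. A leaf $y$ now represents $G-g_i^{-1}(A_y)$, and these forests are searched with $g_i(F)$. The total number of forests is $O(R\rho^{-1}(f\log(2fL)+\log n))$, as claimed.

\paragraph{Node Failures.}
We used only that a path has at most $L$ elements that can fail. Taking $U=V$ or $U=V\cup E$ changes this number to $L+1$ or $2L+1$. This finishes the proof of Theorem~\ref{thm:upper}.

\paragraph{A Faster Search for Small $f$.}
For some values of $p$, the search can be replaced by solving linear equations, as in the filters of~\cite{DP,Porat}.

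\begin{lemma}\label{lem:interpolation}
If $p=1/q$ for a prime $q$ with $f^2\le q\le n$, the randomized versions of Theorem~\ref{thm:upper} hold with query time $\Otilde(Kf)$.
\end{lemma}

\begin{proof}
Give each $a\in U$ an independent uniform pair $(x_a,y_a)\in\mathbb F_q^2$. In place of a forest, use the $q^f$ sets $A_g=\{a: g(x_a)=y_a\}$, indexed by the polynomials $g$ of degree less than $f$. With probability at least $1/2$, the values $x_a$ for $a\in F$ are distinct. Fast interpolation then finds the $g$ with $F\subseteq A_g$ in time $\Otilde(f)$. Each element outside $F$ lies in this $A_g$ independently with probability $1/q$. So Lemma~\ref{lem:forest} holds for this structure too.
\end{proof}

A prime $q\in[L/2,L]$ gives the last row of Table~\ref{tab}.

\section{Distance Sensitivity Oracles}\label{sec:dso}

An \emph{$L$-hop distance sensitivity oracle} answers a query $(s,t,F)$ with an upper bound on the $s$-$t$ distance in $G-F$. The answer must be exact if some shortest path has at most $L$ links. Following~\cite{WY,Index}, we store all distances of all subnetworks and report the minimum over $\G_F$. A forest has fewer than three nodes per leaf, so the distance tables dominate the space. Theorem~\ref{thm:upper}\,(ii) gives the following.

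\begin{corollary}
For all $f\ge1$ and $L\ge2$, there is a deterministic $L$-hop distance sensitivity oracle with space $O(fL^fn^2\log n)$ and query time $O(f^4\log^2L\log n)$. There is also one with space $O(fBn^2\log n)$ and query time $\Otilde(f^4e^f)$.
\end{corollary}

\section{The Trade-Off Is Tight}\label{sec:tradeoff}

The idea is that a subnetwork missing many links contains few paths. A short list $\G_F$ must therefore use subnetworks that miss few links, and each of those avoids only few sets $F$. To make this precise, we need shortest paths that behave like random sets. Expanders of large girth provide them.

\paragraph{Random Walks.}
For a regular graph $X$, let $M$ be the transition matrix of the simple random walk, and let $J$ be the averaging operator. Norms and means refer to the uniform distribution on the nodes, and walks start at a uniform node.

\begin{lemma}\label{lem:lps}
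For $0<\eps\le1/2$ and every integer $g\ge1$, there is a $d$-regular graph $X$ with $d\ge1/\eps$, girth greater than $g$, at most $(1/\eps)^{O(g)}$ nodes, and $\|M-J\|\le\eps$.
\end{lemma}

\begin{proof}
Let $a,b\equiv1\pmod4$ be distinct primes such that $b>2\sqrt a$ and $a$ is a square modulo $b$. Lubotzky, Phillips, and Sarnak~\cite{LPS} construct an $(a+1)$-regular graph with $b(b^2-1)/2$ nodes and girth at least $2\log_ab$, all of whose adjacency eigenvalues except the largest have absolute value at most $2\sqrt a$. Choose $4/\eps^2\le a=O(1/\eps^2)$, and let $b$ be the least prime congruent to $1$ modulo $4a^g$. By quadratic reciprocity, $a$ is a square modulo $b$. By Linnik's theorem, the least prime congruent to $1$ modulo $q$ is $q^{O(1)}$, so $b\le a^{O(g)}$.
\end{proof}

A walk of $j$ steps backtracks with probability at most $j/d$. If it does not backtrack and $j\le g$, it is a path. We also use the following standard estimate.

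\begin{lemma}\label{lem:walk}
Let $w_1,\dots,w_j$ be a random walk on $X$, and let $g_i\colon V(X)\to[0,1]$ have mean at most $\mu_i$. Then $\Ex[\prod_ig_i(w_i)]\le\prod_i(\mu_i+\eps)$.
\end{lemma}

\begin{proof}
Let $D_i$ denote multiplication by $\sqrt{g_i}$. The expectation equals
\[
\big\langle\sqrt{g_1},\,(D_1MD_2)\cdots(D_{j-1}MD_j)\sqrt{g_j}\big\rangle.
\]
Writing $M=J+(M-J)$ gives $\|D_iMD_{i+1}\|\le\sqrt{\mu_i\mu_{i+1}}+\eps\le\sqrt{(\mu_i+\eps)(\mu_{i+1}+\eps)}$. Multiply these bounds with $\|\sqrt{g_1}\|\,\|\sqrt{g_j}\|\le\sqrt{\mu_1\mu_j}$.
\end{proof}

In this section, we draw $F$ from a fixed distribution. By averaging, we may fix the randomness of the RPC so that it errs on this random $F$ with probability at most $1/4$. We write $N=|\G|$. All networks are padded with isolated nodes to have exactly $n$ nodes.

\paragraph{Node Failures.}
We begin with the easier case~(iii) of Theorem~\ref{thm:tradeoff}. Take $G=X$ with $\eps=1/(16f(L+1))$ and $g=2L$. Let $F$ consist of $f$ independent uniform nodes, and let $P$ be an independent random walk of $L$ steps. With probability at least $7/8$, the walk neither backtracks nor meets $F$. It is then the unique shortest path between its ends in $G-F$. So with probability at least $5/8$, a member of $\G_F$ avoids $F$ and contains $P$.

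Suppose $H\in\G$ misses a fraction $x$ of the nodes. It avoids $F$ with probability $x^f$. By Lemma~\ref{lem:walk}, it contains $P$ with probability at most $(1-x+\eps)^{L+1}$. For each fixed $F$, the members of $\G_F$ with $x\ge p+\eps$ thus account for probability at most $|\G_F|(1-p)^{L+1}\le1/2$.

For $x<p+\eps$, put $y=x/(1+\eps)$. The function $y^f(1-y)^{L+1}$ increases on $[0,p]$, so
\[
x^f(1-x+\eps)^{L+1}=(1+\eps)^{f+L+1}y^f(1-y)^{L+1}\le(1+\eps)^{f+L+1}(p+\eps)^f(1-p)^{L+1}.
\]
The width is at least $1$, which forces $p\ge1/(2(L+1))$. The right side is therefore at most $2p^f(1-p)^{L+1}$. We conclude that $1/8\le2Np^f(1-p)^{L+1}$, proving~(iii).

\paragraph{Link Failures.}
The network above has size exponential in $L$. To avoid this, we let each node of $X$ stand for a long stretch of the path. A \emph{cell} is a directed path of $\ell$ \emph{primary} links from an entry to an exit, in which every primary link also has a private detour of two links. If one primary link fails, the unique shortest route through the cell uses all the others.

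We will route the path through the cells with failures and then let it continue at random. The continuation now depends on $F$, and the next lemma controls this dependence.

\begin{lemma}\label{lem:moment}
Let $2\le f\le r$ be integers, let $1\le k\le f$ be real, and let $\eps=1/(16r^4)$. For $S\subseteq V(X)$, let $\phi(v)$ be the probability that the next $r$ nodes of a random walk from $v$ all avoid $S$. For a random walk $v_1,\dots,v_f$,
\[
\Ex\Big[\phi(v_f)^k\prod_{j=1}^f\mathbf 1_S(v_j)\Big]\le20\Big(\frac f{ekr}\Big)^f.
\]
\end{lemma}

\begin{proof}
Let $x$ be the density of $S$, and let $\chi=1-\mathbf 1_S$. We have $\phi=\phi_r$, where $\phi_0=1$ and $\phi_j=M(\chi\phi_{j-1})$. H\"older's inequality gives $\phi_j^k\le\omega\cdot M(\chi\phi_{j-1}^k)$ pointwise, with $\omega=(M\chi)^{k-1}\le1$ and $0^0=1$. Iterate this and drop the first factor $\omega$ and the last factor $\chi$. For a walk $v,w_1,w_2,\dots$ from $v$, we get
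\[
\phi(v)^k\le\Ex\Big[\prod_{j=1}^{r-1}(\chi\omega)(w_j)\Big].
\]

The function $M\chi$ has mean $1-x$ and variance at most $\eps^2$. With $\gamma=\sqrt\eps$, it exceeds $1-x+\gamma$ on at most an $\eps$ fraction of the nodes. So $\chi\omega$ has mean at most $(1-x+\gamma)^k+\eps\le z+\eps$, where $z=e^{-k(x-\gamma)}$. By Lemma~\ref{lem:walk}, the expectation in the statement is at most $(x+\eps)^f(z+2\eps)^{r-1}$.

Suppose $z\ge2\eps r$. Then $(z+2\eps)^{r-1}\le ez^{r-1}$. Put $y=x+\eps$ and note that $k(r-1)(\gamma+\eps)\le1/2$. The expectation is at most
\[
e^{3/2}y^fe^{-k(r-1)y}\le e^{3/2}\Big(\frac f{ek(r-1)}\Big)^f\le4e^{3/2}\Big(\frac f{ekr}\Big)^f.
\]
Otherwise, $z+2\eps<2\eps(r+1)\le(er)^{-2}$. As $r-1\ge f/2$ and $k\le f$, the expectation is then at most $2(er)^{-f}\le2(f/(ekr))^f$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $2\le f\le r$ and $\ell\ge1$ satisfy $(f+r)(\ell+1)+f\le L$. There is a directed, unweighted network with $\ell r^{O(r)}$ nodes on which, for every $1\le\lambda\le f$, an RPC of width at most $e^\lambda/2$ has $N\ge e^\lambda(\ell r/\lambda)^f/160$.
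\end{lemma}

\begin{proof}
Take $X$ with $\eps=1/(16r^4)$ and $g=6r$, and replace each node by a cell. For every ordered pair $(v,w)$ of adjacent nodes, add a link from the exit of $v$ to the entry of $w$.

Draw a random walk $v_1,\dots,v_f,w_1,\dots,w_r$ and independent uniform indices $i_1,\dots,i_f\in\{1,\dots,\ell\}$. Let $F$ contain the $i_j$-th primary link of the cell $v_j$ for each $j$. Thus $F$ is a function of $\sigma=(v_j,i_j)_{j\le f}$.

With probability at least $7/8$, the walk does not backtrack. In that case, let $P$ traverse its cells in order, taking a detour exactly at each failure. It has at most $(f+r)(\ell+1)+f\le L$ links. A path with the same ends and a different sequence of cells projects to a different path in $X$. By the girth bound, it visits more than $4r$ cells and is longer. So $P$ is the unique shortest path between its ends in $G-F$.

For $H\in\G$, let $\pi_H(\sigma)$ be the probability, given $\sigma$, that the walk does not backtrack and that $H$ avoids $F$ and contains $P$. Then
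\[
\Ex\Big[\sum_{H\in\G_F}\pi_H(\sigma)\Big]\ge5/8.
\]
The terms with $\pi_H(\sigma)\le e^{-\lambda}$ sum to at most $1/2$. With $k=f/\lambda$, every other term is at most $e^{f-\lambda}\pi_H(\sigma)^k$. Hence
\[
1/8\le e^{f-\lambda}\sum_{H\in\G}\Ex[\pi_H(\sigma)^k].
\]

Fix $H$, and let $S$ be the set of cells in which $H$ misses a primary link. If $\pi_H(\sigma)>0$, then in each cell $v_j$ it misses the $i_j$-th primary link and no other. This requires all $v_j\in S$, and given $v_1,\dots,v_f$ it holds for at most one of the $\ell^f$ index vectors. Moreover, $H$ can contain $P$ only if all $w_j$ avoid $S$, so $\pi_H(\sigma)\le\phi(v_f)$. Lemma~\ref{lem:moment} gives $\Ex[\pi_H(\sigma)^k]\le20(\lambda/(e\ell r))^f$, and the claim follows.
\end{proof}

\paragraph{Optimizing the Parameters.}
For Theorem~\ref{thm:tradeoff}\,(ii), take $r=f$ and $\ell=\lfloor L/(3f)\rfloor-1\ge L/(9f)$.

For~(i), we leave some room that is needed in the next section. Given $f\ge1$ and $L\ge32f^3$, set
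\begin{equation}\label{eq:par}
L'=\Big\lfloor\frac L{8f}\Big\rfloor,\qquad r=f^2,\qquad \ell=\Big\lfloor\frac{L-2L'}{f^2+f+1}\Big\rfloor-1.
\end{equation}
Let $Y=L(1-\frac1{4f})\frac f{f+2}$, so that $Y\ge L/4\ge8f^3$. Then $\ell r\ge Y-2f^2\ge(1-\frac1{4f})Y$. In particular $\ell\ge f$, and we obtain
\begin{equation}\label{eq:fit}
(f+r)(\ell+1)+f+2L'\le L,\qquad \tfrac9{16}e^{-2}L^f\le(\ell r)^f\le L^f.
\end{equation}
Lemma~\ref{lem:link} now gives~(i), which completes the proof of Theorem~\ref{thm:tradeoff}.

\section{The Optimal Covering Value}\label{sec:size}

We split the path and the failures into two parts, as is common in lower bounds for cover-free families~\cite{SWZ}. The first part is compatible with only a small fraction of the subnetworks. Those few must still encode the second part, which yields the logarithm. We repeatedly use that for $1\le L_1\le L$ and $1\le f_1\le f$,
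\begin{equation}\label{eq:B}
B(L,f)\le B(L_1,f_1)\,(1+L_1/f_1)^{f-f_1}(1+f_1/L_1)^{L-L_1}.
\end{equation}
This follows by inserting $x=f_1/(L_1+f_1)$ into $1/B\ge x^f(1-x)^L$.

\paragraph{A Tree Gadget.}
Consider the complete $d$-ary tree of depth $L_1$ with $d=32f$, directed toward the root. Let $P_1$ be the path from a uniform leaf to the root. Let $F_1$ consist of $f_1\le f$ independent uniform samples from the $dL_1$ links that enter a node of $P_1$. Then $F_1$ meets $P_1$ with probability at most $1/32$. Call a subnetwork \emph{compatible} if it contains $P_1$ and avoids $F_1$.

\begin{lemma}\label{lem:tree}
Any fixed subnetwork $H$ is compatible with probability at most $1/B(L_1,f_1)$.
\end{lemma}

\begin{proof}
For an inner node $v$, let $x_v$ be the fraction of its entering links that $H$ misses. Let $\bar x$ be the average of $x_v$ over the $L_1$ inner nodes of $P_1$. With products taken over these nodes, the probability is
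\[
\sum_{P_1\subseteq H}d^{-L_1}\bar x^{f_1}=\sum_{P_1\subseteq H}\Big(\prod_v\frac1{d(1-x_v)}\Big)\cdot\bar x^{f_1}\prod_v(1-x_v).
\]
By the AM--GM inequality, $\bar x^{f_1}\prod_v(1-x_v)\le\bar x^{f_1}(1-\bar x)^{L_1}\le1/B(L_1,f_1)$. The factor in parentheses is the probability that a uniform descent from the root within $H$ follows $P_1$. These factors sum to at most $1$.
\end{proof}

\paragraph{Large Sensitivity.}
First let $L<8f$. If $L,f\ge2$, put $f'=\lceil f/(8L)\rceil\le f/2$ and take the gadget with $L_1=L-1$ and $f_1=f-f'$. Let $\beta=B(L_1,f_1)$. By~\eqref{eq:B}, $\beta f'=\Omega(B)$. If $\min(L,f)=1$, then $B=O(f)$, and we take a single root instead, with $P_1=F_1=\emptyset$, $f'=f$, and $\beta=1$.

Give the root $u=\lfloor n/2\rfloor$ outgoing links to new nodes. Let $F_2$ be a uniform $f'$-subset of these links, and let $F=F_1\cup F_2$. Fix the randomness of the RPC so that it errs on this random $F$ with probability at most $1/4$. With probability at least $1/2$, the answer for $F$ is correct, $F_1$ is disjoint from $P_1$, and at most $16N/\beta$ members of $\G$ are compatible. The last condition uses Lemma~\ref{lem:tree} and Markov's inequality.

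In this event, each outgoing link outside $F_2$ extends $P_1$ to a unique shortest path, so it lies in a compatible member that avoids $F_2$. Thus $F_2$ is exactly the set of outgoing links absent from all compatible members that avoid $F_2$. Given $(P_1,F_1)$, this leaves at most $2^{16N/\beta}$ possibilities for $F_2$. Hence $2^{16N/\beta}\ge\frac12\binom u{f'}$, and $N=\Omega(\beta f'\log n)=\Omega(B\log n)$.

\paragraph{Small Sensitivity.}
Now let $L\ge8f$ and $L'=\lfloor L/(8f)\rfloor$. Here the subnetworks will have to encode $L'$ links of the path. We use straight lines in a grid as unique shortest paths, following Coppersmith and Elkin~\cite{CE}. Each line visits only a random selection of its points, and there are too many lines for a small RPC to adapt to these selections.

Let $u=\lfloor n^{1/8}\rfloor$ and $\Gamma=72u^4$. The \emph{points} are the integer pairs $(j,y)$ with \emph{column} $0\le j\le2u$ and $0\le y<3u\Gamma$. The \emph{lines} are $y=a+bj$ for integers $0\le a<u\Gamma$ and $0\le b<\Gamma$. There are at most $9u^2\Gamma$ points and exactly $u\Gamma^2$ lines.

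Each point in the \emph{back} columns $u+1,\dots,2u$ holds a single link. Each line independently draws $L'$ uniform back columns, forming a set $Z$. It also makes an independent \emph{front} draw, of one of two kinds.
\begin{itemize}
\item If $L\ge32f^3$ and $n\ge L^{cf}$, use the parameters~\eqref{eq:par}. Each point in columns $1,\dots,u$ holds a cell. The line draws independent uniform cells $v_1,\dots,v_{f-1},w_1,\dots,w_r$ among its $u$ cells. It draws one uniform primary link in each $v_j$, and these form $F_1$. A subnetwork is \emph{compatible} if in each $v_j$ it misses the drawn primary link and no other, and it misses no primary link in any $w_j$. Put $\beta=(e\ell r/f)^{f-1}$.
\item Otherwise, $n\ge(2f)^{cL}$. Each point in column $0$ holds a tree gadget with $L_1=L-2L'$ and $f_1=f-1$. The line draws $(P_1,F_1)$ in its gadget, and compatibility is defined as before. Put $\beta=B(L_1,f_1)$.
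\end{itemize}

In both cases, a fixed subnetwork is compatible with probability at most $1/\beta$. For trees, this is Lemma~\ref{lem:tree}. For cells, suppose the subnetwork misses a primary link in a fraction $x$ of the cells of the line. The probability is then at most $(x/\ell)^{f-1}(1-x)^r\le1/\beta$.

In both cases we also have $\beta L'=\Omega(B)$. This follows from~\eqref{eq:fit} for cells and from~\eqref{eq:B} for trees, while for $f=1$ it is immediate from $B\le e(L+1)$. For large $c$, each point holds at most $u$ nodes and at most $u$ links, and $u\ge\max(2^{16},16L^2,\beta L')$. There are thus at most $9u^3\Gamma\le n$ nodes.

A line is \emph{degenerate} if it draws a column twice or, for trees, if $F_1$ meets $P_1$. This has probability at most $1/16$. For each other line, order its drawn objects by column, counting its tree as drawn if there is one. Add a \emph{connector} from the exit of each object to the entry of the next, where the exit of a tree is its root. A connector of slope $b$ from column $j$ to column $j'$ has weight $(L+1)(j'-j)(1+b^2)$. All links held by points have weight $1$.

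\begin{lemma}\label{lem:line}
Consider a nondegenerate line and a back column $z\notin Z$. Let $F_z$ consist of $F_1$ and the link of the line in column $z$. Let $P$ pass through the drawn objects in order, starting with $P_1$ in the case of trees and taking detours exactly at $F_1$ in the case of cells. Then $P$ has at most $L$ links and is the unique shortest path between its ends in $G-F_z$.
\end{lemma}

\begin{proof}
The number of links is $L_1+2L'=L$ for trees and at most $L$ by~\eqref{eq:fit} for cells. Any path with the same ends has the same total horizontal and vertical displacement. By strict convexity of $b\mapsto1+b^2$, its connector weight exceeds that of $P$ unless all its connectors have the slope of the line. By integrality, the excess is at least $L+1$, which is more than the weight of all other links of $P$. A path that keeps the slope uses only the connectors of this line. It therefore visits the same objects as $P$, and inside each of them $P$ takes the unique shortest route.
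\end{proof}

Let $N=\lfloor\beta L'\log_2(u)/64\rfloor\le u^2$. We show that $N$ subnetworks do not suffice. A \emph{design} is a list of $N$ subsets of the links held by points. It does not mention connectors, so the set of designs does not depend on the draws. A design \emph{handles} a line if the line is degenerate, or if for every back column $z\notin Z$ some compatible member contains the line's links in the columns $Z$ but not its link in column $z$.

\begin{lemma}\label{lem:handle}
A fixed design handles a fixed line with probability at most $1/4$.
\end{lemma}

\begin{proof}
With probability at least $15/16$, at most $16N/\beta\le L'\log_2(u)/4$ members are compatible. Fix such a front draw. If a nondegenerate line is handled, then $Z$ is exactly the set of back columns whose link lies in all compatible members that contain the links of $Z$. So $Z$ is determined by a subset of the compatible members, and at most $u^{L'/4}$ sets $Z$ are possible. Each has probability at most $L'!/u^{L'}\le u^{-L'/2}$, for a total of at most $u^{-L'/4}\le1/16$. Degenerate draws add at most another $1/16$.
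\end{proof}

Let $\Lambda=u\Gamma^2$ be the number of lines. They draw independently, so by Hoeffding's inequality a fixed design handles at least half of them with probability at most $e^{-\Lambda/8}$. The number of designs is at most $2^{9u^3\Gamma N}\le2^{\Lambda/8}$. We can therefore fix the draws so that every design handles fewer than half of the lines. This defines $G$.

Each outcome of an RPC for $G$ with at most $N$ subnetworks restricts to a design. By Lemma~\ref{lem:line}, for every line that this design does not handle, the RPC errs on one of the at most $u$ queries $F_z$ of that line. Averaging over the outcomes, some query is answered incorrectly with probability at least $1/(2u)>1/n$. The per-query guarantee thus requires more than $N$ subnetworks, that is, $\Omega(B\log n)$ of them. This proves Theorem~\ref{thm:size}.

\section{Open Questions}

Our bounds leave the following gaps.
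\begin{itemize}
\item For coverings that are correct on all queries, the optimal size lies between $\Omega(B\log n)$ and $O(fB\log n)$. Which is right? For $L=1$, this includes the classical problem on $f$-cover-free families, whose size is known to lie between $\Omega(f^2\log n/\log f)$~\cite{DR} and $O(f^2\log n)$.
\item For link failures with $6f\le L<32f^3$, Theorem~\ref{thm:tradeoff} is tight only up to a constant factor in $L$, and it does not treat $L<6f$. What is the exact trade-off there? Do the same lower bounds hold for link failures in undirected networks?
\item Can the search time per listed subnetwork be reduced to $\Otilde(f)$ for every $p$, as Lemma~\ref{lem:interpolation} does for special values?
\end{itemize}

\end{document}
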